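\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\fg}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\nn}{\mathfrak n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
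\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Unitarizable supermodules over Kac--Moody superalgebras]{On the Full Set of Unitarizable Highest Weight Supermodules over Infinite-Dimensional Kac--Moody Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the unitarizable highest weight supermodules over all infinite-dimensional indecomposable Kac--Moody superalgebras with nonzero odd part. Nontrivial ones occur for exactly two families, $S(1,2;b)$ with $b$ real and $Q^{\pm}(m,n,t)$, and neither family is symmetrizable. For $Q^{\pm}(m,n,t)$, which has infinite growth, every integrable simple highest weight supermodule is unitarizable. We also give the classification for Borcherds superalgebras with their standard anti-involution, and for every real Cartan matrix with symmetric zero pattern whose simple roots are all odd and isotropic. A Bochner identity takes the place of the Dirac inequality, so no invariant bilinear form is needed.
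\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $\fg$ be a Lie superalgebra defined by a Cartan matrix, with a conjugate-linear anti-involution that exchanges opposite root spaces. The unitarity problem for $\fg$ is to decide for which $\Lambda$ the Shapovalov form on the simple highest weight supermodule $L(\Lambda)$ is positive definite. For $\fsl(m\vert n)$, Schmidt \cite{Sch} obtains the answer from Dirac inequalities, which compare eigenvalues of quadratic Casimir elements. Two obstacles arise in infinite dimensions. In the affine case the Dirac operator lacks the required adjointness property \cite{SW}. If the Cartan matrix is not symmetrizable, there is no invariant form from which a Casimir element or a Dirac operator could be built.

In this article we solve the problem for all infinite-dimensional indecomposable Kac--Moody superalgebras with $\fg_{\bar1}\neq0$, in the sense of Hoyt and Serganova, and for all such anti-involutions (Theorem~\ref{thm::KM}). Nontrivial unitarizable highest weight supermodules turn out to exist only in the non-symmetrizable case. They occur for the twisted $N=4$ superconformal algebras $S(1,2;b)$ with $b$ real, and for the superalgebras $Q^{\pm}(m,n,t)$. The latter are the only Kac--Moody superalgebras of infinite growth with an isotropic simple root. They have three odd simple roots and Cartan matrix
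\begin{equation}\label{eq::Q}
Q_x=\begin{pmatrix}0&1&-x_1\\-x_2&0&1\\1&-x_3&0\end{pmatrix},
\qquad x_i>1,\qquad x_i+x_{i+1}^{-1}\in\ZZ\qquad(i\in\ZZ/3\ZZ).
\end{equation}
We prove that all their integrable simple highest weight supermodules are unitarizable. In particular, tensor products of these supermodules are completely reducible.

The existence part comes from a more general classification (Theorem~\ref{thm::main}). It applies to real matrices with symmetric zero pattern in which positive off-diagonal entries occur only between odd isotropic simple roots. Neither symmetrizability nor integrality is assumed. We determine which of these matrices admit a nontrivial unitarizable highest weight supermodule. For each of them, we describe the unitarizable highest weights by one condition for every simple root.

Our tool is the family of Hermitian forms $B_\xi(x,y)=\xi([x^*,y])$ on the negative root spaces, indexed by real weights $\xi$. These are the algebraic counterparts of the invariant K\"ahler forms on a flag manifold, and they exist for every Cartan matrix. If $B_\xi$ is positive and $\varphi=\sum_k y_k\otimes v_k\in\nn^-\otimes L(\Lambda)$ has weight $\mu$, then $v=\sum_k y_kv_k$ satisfies the Bochner identity (Theorem~\ref{thm::Bochner})
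\begin{equation}\label{eq::intro}
\la v,v\ra=\la\nabla\varphi,\tau\nabla\varphi\ra+\sum_{k,l}B_{\mu+2\rho}(y_k,y_l)\la v_k,v_l\ra.
\end{equation}
Here $\nabla$ is a covariant derivative and $\tau$ exchanges two tensor factors. The right-hand side involves the Shapovalov form only at weights above $\mu$. For given $v$, one can choose $\varphi$ so that the first term is a square. Positivity at the weight $\mu$ therefore follows from positivity at higher weights and the inequality $B_{\mu+2\rho}\geq0$, which replaces the Dirac inequality.

The main difficulty is that this inequality is itself a statement about unitarity, since $B_\xi(x,x)$ is the squared norm of $xv_\xi\in L(\xi)$. For $\mu=\Lambda-\beta$, it involves the same depth $\beta$ that we are trying to treat. We therefore consider all highest weights together and distinguish two cases. If $2\rho-\beta$ is dominant, a second Bochner identity gives the inequality directly. Otherwise, \eqref{eq::intro} reduces the assertion for $\Lambda$ to the assertion for $\Lambda+2\rho-\beta$. After finitely many such steps, we reach a weight space that is controlled by a subalgebra $\fsl(2)$ or $\fsl(2\vert1)$.

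\subsection{Comparison to the literature}
For finite-dimensional superalgebras, the problem was studied by Jakobsen \cite{Jak1}. Complete classifications in type $A$ are given by G\"unaydin--Volin \cite{GV}, Schmidt \cite{Sch} and Gould--Pulemotov--Rasmussen--Zhang \cite{GPRZ}. Theorem~\ref{thm::main} applies to some of these real forms (Example~\ref{ex::su}), but it does not cover all finite-dimensional ones.

Kac--Peterson \cite{KP} proved the unitarity of integrable highest weight modules over symmetrizable Kac--Moody algebras by means of the Casimir operator; see also \cite[Chapter~11]{Kac} and, for imaginary simple roots, \cite{Bor}. For ordinary Kac--Moody algebras, symmetrizability was removed very recently in \cite[Proposition~4.2]{NS}. This is the closest earlier result known to us. It is the case of Theorem~\ref{thm::main} in which every index is compact, and we do not claim that case as new. Isotropic roots change the problem in several respects. For $Q^{\pm}(m,n,t)$, the Cartan matrix has off-diagonal entries of both signs, no simple system contains all the simple roots of the Weyl group, and the fundamental weights are not integrable with respect to \eqref{eq::Q}.

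Kac--Moody superalgebras with an isotropic root were classified by Hoyt \cite{Hoyt} and Hoyt--Serganova \cite{HS}, building on van de Leur \cite{vdL}; see also \cite{GHS}. Hoyt also found the integrable highest weights of $S(1,2;b)$ and $Q^{\pm}(m,n,t)$. We know of no earlier unitarity result for $Q^{\pm}(m,n,t)$. Affine superalgebras were treated by Jakobsen \cite{Jak2}, who allows more general Borel subalgebras, and we include a short proof of the affine case for completeness. The twisted $N=4$ algebras go back to Schwimmer--Seiberg \cite{SS}. For them, our list has the shape familiar from the physics literature \cite{ET,Yu}. A mathematical treatment of the untwisted algebra is given in \cite{KMP}.

The identity \eqref{eq::intro} is an algebraic super version of the Bochner--Kodaira formula, and our choice of $\varphi$ imitates the minimal solution in the $L^2$-theory of $\bar\partial$. Teleman \cite{Tel} applied Nakano's identity to the cohomology of loop algebras. The identification of the Ricci term with $2\rho$ is analogous to Freed's computation for loop groups \cite{Fre}. It rests on the cocycle that defines the semi-infinite character \cite{Soe}, which also appears in \cite{SW}.

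\subsection{Organization}
Section~\ref{sec::prelim} introduces contragredient Lie superalgebras, their anti-involutions and odd reflections, and collects the consequences of unitarity in rank one.

Section~\ref{sec::Bochner} proves the Bochner identity and derives two positivity criteria. It applies to every real Cartan matrix.

Section~\ref{sec::general} states and proves the general classification.

Section~\ref{sec::KM} classifies the unitarizable highest weight supermodules over infinite-dimensional Kac--Moody superalgebras. It ends with consequences for weight supermodules and tensor products.

\subsection{Notation}
We write $\ZZ_+=\{0,1,2,\ldots\}$ and denote the parity of a homogeneous vector $v$ by $p(v)$. Hermitian forms are conjugate-linear in the first argument. Tensor products carry the product form, without signs. The flip $\tau(x\otimes y)\coloneqq(-1)^{p(x)p(y)}y\otimes x$ is then a self-adjoint involution. On a triple tensor product, $\tau_{rs}$ exchanges the factors $r$ and $s$, and $\tau=\tau_{12}$. We write $B\geq0$ if a form is positive semidefinite and $B>0$ if it is positive definite. Supermodules are classified up to parity reversal, and are called \emph{nontrivial} if their dimension is greater than one.

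\section{Preliminaries}\label{sec::prelim}
\subsection{Structure theory}
A \emph{Cartan datum} consists of a finite set $I$, a real matrix $A=(a_{ij})_{i,j\in I}$ and a parity function $p\colon I\to\ZZ/2\ZZ$. Choose a finite-dimensional real vector space $\hh_\RR$, linearly independent $h_i\in\hh_\RR$ and linearly independent $\alpha_i\in\hh_\RR^*$ with $\alpha_j(h_i)=a_{ij}$. Let $\hh$ be the complexification of $\hh_\RR$. Consider the Lie superalgebra generated by the abelian algebra $\hh$ and elements $e_i,f_i$ of parity $p(i)$, subject to
\[
[h,e_i]=\alpha_i(h)e_i,\qquad[h,f_i]=-\alpha_i(h)f_i,\qquad[e_i,f_j]=\delta_{ij}h_i.
\]
Its quotient by the largest ideal meeting $\hh$ trivially is the \emph{contragredient Lie superalgebra} $\fg$. We have $\fg=\nn^-\oplus\hh\oplus\nn^+$, with projections $\pi_-,\pi_0,\pi_+$.

Put $Q_+\coloneqq\sum_i\ZZ_+\alpha_i$, and write $\gamma\leq\beta$ if $\beta-\gamma\in Q_+$. We abbreviate $\nn\coloneqq\nn^-$ and $\nn_\beta\coloneqq\fg^{-\beta}$ for $0\neq\beta\in Q_+$. Each $\nn_\beta$ is finite-dimensional and has a definite parity. By the definition of $\fg$,
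\begin{equation}\label{eq::no_singular}
x\in\nn_\beta,\quad\hgt\beta\geq2,\quad[e_i,x]=0\ \text{ for all }i\quad\Longrightarrow\quad x=0.
\end{equation}
For $J\subseteq I$, the subalgebra $\fg_J$ generated by $\hh$ and the $e_i,f_i$ with $i\in J$ is the contragredient Lie superalgebra of the restricted datum. We fix a \emph{Weyl vector} $\rho\in\hh_\RR^*$ with $2\rho(h_i)=a_{ii}$.

The datum is \emph{regular} if $a_{ij}=0$ implies $a_{ji}=0$. A regular datum is \emph{indecomposable} if the graph on $I$ defined by its nonzero entries is connected. An index $i$ is \emph{isotropic} if it is odd and $a_{ii}=0$.

\subsubsection{Real forms}
There is a unique conjugate-linear anti-involution $x\mapsto x^*$ of $\fg$, with $[x,y]^*=[y^*,x^*]$, that fixes $\hh_\RR$ and sends $e_i$ to $f_i$. Unitarity always refers to this anti-involution. Multiplying a row of $A$ by a positive number does not change the pair $(\fg,*)$. Multiplying it by $-1$ changes the real form.

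This description covers all anti-involutions of interest. Suppose that $\fg$ is defined by a complex matrix and that $\omega$ is a \emph{consistent} conjugate-linear anti-involution, meaning that $\omega(\hh)=\hh$ and $\omega(\fg^\alpha)=\fg^{-\alpha}$ for every root $\alpha$. Then the roots are real on the fixed points of $\omega$ in $\hh$, and $[e_i,\omega(e_i)]$ is such a fixed point. Replacing $f_i$ by $\omega(e_i)$ rescales the rows and produces a real Cartan datum whose anti-involution is $\omega$.

The defining relations give
\begin{equation}\label{eq::level_two}
[x^*,x]=\begin{cases}-(a_{jl}h_l+a_{lj}h_j),&x=[f_j,f_l],\ j\neq l,\\ -a_{ii}h_i,&x=\tfrac12[f_i,f_i],\ i\text{ odd}.\end{cases}
\end{equation}

\subsubsection{Odd reflections}
Let the datum be regular and let $j$ be isotropic. Put
\[
(\alpha_l',f_l')\coloneqq\begin{cases}(-\alpha_j,e_j),&l=j,\\(\alpha_l+\alpha_j,[f_j,f_l]),&a_{jl}\neq0,\\(\alpha_l,f_l),&\text{otherwise},\end{cases}
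\qquad e_l'\coloneqq(f_l')^*,\qquad h_l'\coloneqq[e_l',f_l'].
\]
These elements present $(\fg,*)$ as the contragredient Lie superalgebra of the matrix with entries $\alpha'_k(h'_l)$ \cite[Section~4]{HS}. This change of simple system is the \emph{odd reflection} at $j$.

\subsection{Highest weight supermodules}
For $\Lambda\in\hh_\RR^*$, let $M(\Lambda)$ be the Verma supermodule with even highest weight vector $v_\Lambda$. Its \emph{Shapovalov form} is the Hermitian form determined by $\la v_\Lambda,v_\Lambda\ra=1$ and $\la xv,w\ra=\la v,x^*w\ra$. Distinct weight spaces are orthogonal, and the quotient by the radical is the simple supermodule $L(\Lambda)$. After the odd reflection at $j$, it is again a highest weight supermodule. Its new highest weight is $\Lambda-\alpha_j$ if $\Lambda(h_j)\neq0$, and $\Lambda$ otherwise.

For $\xi\in\hh_\RR^*$, define a Hermitian form on $\nn$ by $B_\xi(x,y)\coloneqq\xi(\pi_0[x^*,y])$. It depends linearly on $\xi$, and distinct root spaces are orthogonal. In both $M(\xi)$ and $L(\xi)$,
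\begin{equation}\label{eq::B_is_norm}
B_\xi(x,y)=\la xv_\xi,yv_\xi\ra.
\end{equation}

We call a module \emph{integrable} for an $\fsl(2)$-triple if it is a sum of finite-dimensional modules for that triple. Its set of weights is then stable under the corresponding reflection.

\begin{lemma}\label{lemm::Serre}
Let $i$ be even with $a_{ii}=2$. Suppose that $a_{il}\in-\ZZ_+$ for all $l\neq i$, and that $a_{li}=0$ whenever $a_{il}=0$. If $\Lambda(h_i)\in\ZZ_+$, then $L(\Lambda)$ is integrable for $(e_i,h_i,f_i)$.
\end{lemma}
\begin{proof}
The elements $(\ad f_i)^{1-a_{il}}f_l$ and $f_i^{\Lambda(h_i)+1}v_\Lambda$ are killed by every $e_k$. They vanish by \eqref{eq::no_singular} and by simplicity, respectively. Hence $f_i$ acts locally nilpotently on $\fg$ and on $L(\Lambda)$.
\end{proof}

\begin{lemma}\label{lemm::faithful}
Let the datum be regular and indecomposable. An ideal of $\fg$ that contains a nonzero root vector contains all $e_i,f_i,h_i$. In particular, every nonzero root vector acts nontrivially on every nontrivial $L(\Lambda)$.
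\end{lemma}
\begin{proof}
By \eqref{eq::no_singular} and its analogue for $\nn^+$, the ideal contains some $e_i$ or $f_i$, and hence $h_i$. It then contains $e_l,f_l,h_l$ whenever $a_{il}\neq0$, and we conclude by connectedness. The only exception is the matrix $A=(0)$. There the ideal still contains $h_i$, which is all that the second assertion requires, and we use the first assertion only for $|I|\geq2$.
\end{proof}

\subsection{General theory of unitarizable supermodules}
A supermodule is \emph{unitarizable} if it has a positive definite Hermitian form for which the even and odd parts are orthogonal and $\la xv,w\ra=\la v,x^*w\ra$. A unitarizable highest weight supermodule is of the form $L(\Lambda)$ with $\Lambda\in\hh_\RR^*$.

\begin{problem}
Find all $\Lambda\in\hh_\RR^*$ for which the Shapovalov form on $L(\Lambda)$ is positive definite.
\end{problem}

Let $L=L(\Lambda)$ be unitarizable. Its weights are bounded above and its weight spaces are finite-dimensional. Hence its restriction to any $*$-stable subalgebra containing $\hh$ is an orthogonal sum of highest weight modules. For $h\in\hh_\RR$, we write $h\geq0$ \emph{on} $L$ if $\nu(h)\geq0$ for all weights $\nu$ of $L$.

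\begin{lemma}\label{lemm::rank_one}
Let $x\in\nn_\beta$ act nontrivially on $L$, and put $h\coloneqq[x^*,x]$.
\begin{enumerate}
\item[(a)] If $x$ is odd, then $h\geq0$ on $L$, and $h$ acts nontrivially.
\item[(b)] If $x$ is even and $\beta(h)>0$, then $L$ is integrable for the copy of $\fsl(2)$ spanned by $x^*,h,x$.
\item[(c)] If $x$ is even and $\beta(h)\leq0$, then $h\geq0$ on $L$. Moreover, there is a weight $\nu$ such that $\nu-k\beta$ is a weight of $L$ for every $k\in\ZZ_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
For odd $x$ we have $\la v,hv\ra=\|xv\|^2+\|x^*v\|^2$, which gives (a). For even $x$, the space $L$ is spanned by the vectors $x^kv$, where $v$ is a weight vector with $x^*v=0$. If $v$ has weight $\nu$, then
\[
\|x^kv\|^2=k!\prod_{r=0}^{k-1}\bigl(\nu(h)-\tfrac r2\beta(h)\bigr)\|v\|^2.
\]
If $\beta(h)>0$, some factor must vanish, which gives (b). If $\beta(h)\leq0$, then $\nu(h)\geq0$ and $(\nu-k\beta)(h)\geq0$. Since $x$ acts nontrivially, $\nu(h)>0$ for some $v$, and then no $x^kv$ vanishes.
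\end{proof}

\section{The Bochner criterion}\label{sec::Bochner}
In this section the Cartan datum is arbitrary. We fix $0\neq\beta\in Q_+$ and $\xi\in\hh_\RR^*$, and we assume that
\begin{equation}\label{eq::Kahler}
B_\xi>0\quad\text{on}\quad\mm\coloneqq\bigoplus_{0<\gamma<\beta}\nn_\gamma.
\end{equation}
Nothing is assumed about $B_\xi$ on $\nn_\beta$. Unless another form is indicated, tensor factors $\mm$ carry the form $B_\xi$. Let $\{x_a\}$ be an orthonormal basis of $\mm$ consisting of root vectors. For an $\nn^+$-supermodule $V$, define
\[
\nabla\colon V\to\mm\otimes V,\qquad\nabla v\coloneqq\sum_ax_a\otimes x_a^*v.
\]
For any Hermitian form on $V$, one has
\begin{equation}\label{eq::reproducing}
\la y\otimes w,\nabla v\ra=\la w,y^*v\ra,\qquad y\in\mm.
\end{equation}
We regard $\nn\cong\fg/(\hh\oplus\nn^+)$ as an $\nn^+$-supermodule and write $\Gamma$ for the map $\nabla$ in this case. Thus $\Gamma x=\sum_ax_a\otimes\pi_-[x_a^*,x]$, and $\Gamma$ maps $\mm\oplus\nn_\beta$ into $\mm\otimes\mm$. On $\nn\otimes V$ we have
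\begin{equation}\label{eq::Leibniz}
\nabla(x\otimes v)=\Gamma x\otimes v+\tau(x\otimes\nabla v).
\end{equation}

The following lemma says that $\Gamma$ is torsion-free and computes the Ricci term.

\begin{lemma}\label{lemm::connection}
Let $0<\gamma\leq\beta$ and $x\in\nn_\gamma$.
\begin{enumerate}
\item[(a)] For $y,z\in\mm$, one has $\la y\otimes z,(1-\tau)\Gamma x\ra=B_\xi([y,z],x)$.
\item[(b)] For $y\in\nn_\gamma$, one has $\la\Gamma x,\tau\Gamma y\ra=B_{\gamma-2\rho}(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), we may assume that $y,z$ are root vectors whose weights add up to $-\gamma$. By \eqref{eq::reproducing} and the Jacobi identity, the left-hand side is
\[
\xi\bigl([z^*,[y^*,x]]-(-1)^{p(y)p(z)}[y^*,[z^*,x]]\bigr)=\xi\bigl([[z^*,y^*],x]\bigr)=B_\xi([y,z],x).
\]

For (b), put $z_a\coloneqq\pi_-[x_a^*,x]$, so that $z_a^*=\pi_+[x^*,x_a]$. Then \eqref{eq::reproducing} gives
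\begin{equation}\label{eq::Ricci_trace}
\begin{aligned}
\la\Gamma x,\tau\Gamma y\ra=\la\tau\Gamma x,\Gamma y\ra
&=\sum_a(-1)^{p(x_a)p(z_a)}B_\xi(x_a,[z_a^*,y])\\
&=-(-1)^{p(x)}\str_\nn(\ad y\circ\pi_+\circ\ad x^*).
\end{aligned}
\end{equation}
To evaluate the supertrace, let $T_X\coloneqq\pi_-\circ\ad X\in\operatorname{End}(\nn)$ for $X\in\fg$. The operator
\[
K(X,Y)\coloneqq[T_X,T_Y]-T_{[X,Y]}
\]
has finite rank, because $(1-\pi_-)\circ\ad X$ has finite rank on $\nn$. Put $c(X,Y)\coloneqq\str K(X,Y)$. The supertrace of a supercommutator with a finite rank operator is zero. Comparing the Jacobi identities in $\fg$ and in $\operatorname{End}(\nn)$ therefore yields
\begin{equation}\label{eq::cocycle}
c([X,Y],Z)=c(X,[Y,Z])-(-1)^{p(X)p(Y)}c(Y,[X,Z]).
\end{equation}

Since $\ad y$ preserves $\nn$, we have $K(x^*,y)=(-1)^{p(x)}\ad y\circ(\pi_0+\pi_+)\circ\ad x^*$. The operator $\ad y\circ\pi_0\circ\ad x^*$ sends $z\in\nn_\gamma$ to $\gamma([x^*,z])y$ and kills the other root spaces. Together with \eqref{eq::Ricci_trace}, this shows that
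\begin{equation}\label{eq::c_value}
c(x^*,y)=B_\gamma(x,y)-\la\Gamma x,\tau\Gamma y\ra.
\end{equation}
The same computation gives $c(e_i,f_i)=a_{ii}=2\rho(h_i)$.

The form $c'(X,Y)\coloneqq c(X,Y)-2\rho(\pi_0[X,Y])$ also satisfies \eqref{eq::cocycle}, and it vanishes on the pairs $(e_i,f_i)$. Take $X=e_i$ in \eqref{eq::cocycle} and use induction on the height of $\alpha$. It follows that $c'(\fg^\alpha,\fg^{-\alpha})=0$ for every positive root $\alpha$. Hence $c(x^*,y)=B_{2\rho}(x,y)$, and \eqref{eq::c_value} gives (b).
\end{proof}

Let $M$ be $M(\Lambda)$ or $L(\Lambda)$, with its Shapovalov form, and put $\mu\coloneqq\Lambda-\beta$. On $\nn\otimes M$, define
\[
\partial(x\otimes v)\coloneqq xv,\qquad\la x\otimes v,y\otimes w\ra_\eta\coloneqq B_\eta(x,y)\la v,w\ra\quad(\eta\in\hh_\RR^*).
\]
If $\varphi\in\nn\otimes M$ has weight $\mu$, then $\varphi\in(\mm\oplus\nn_\beta)\otimes M$ and $\nabla\varphi\in\mm\otimes\mm\otimes M$. The components of both tensors in $M$ have weights strictly above $\mu$.

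\begin{theorem}\label{thm::Bochner}
For every $\varphi\in(\nn\otimes M)^\mu$, one has
\[
\la\partial\varphi,\partial\varphi\ra=\la\nabla\varphi,\tau\nabla\varphi\ra+\la\varphi,\varphi\ra_{\mu+2\rho}.
\]
\end{theorem}
\begin{proof}
We prove the polarized identity for $x\otimes v$ and $y\otimes w$, where $x\in\nn_\gamma$, $v\in M^{\mu+\gamma}$, $y\in\nn_{\gamma'}$ and $w\in M^{\mu+\gamma'}$. By contravariance,
\begin{equation}\label{eq::commute}
\la xv,yw\ra=\la v,[x^*,y]w\ra+(-1)^{p(x)p(y)}\la y^*v,x^*w\ra.
\end{equation}
By \eqref{eq::Leibniz}, the pairing $\la\nabla(x\otimes v),\tau\nabla(y\otimes w)\ra$ is the sum of the following four terms:
\begin{align*}
\la\tau(x\otimes\nabla v),y\otimes\nabla w\ra&=(-1)^{p(x)p(y)}\la y^*v,x^*w\ra,\\
\la\Gamma x\otimes v,y\otimes\nabla w\ra&=\la\pi_-[y^*,x]\otimes v,\nabla w\ra=\la v,(\pi_+[x^*,y])w\ra,\\
\la x\otimes\nabla v,\Gamma y\otimes w\ra&=\la\nabla v,\pi_-[x^*,y]\otimes w\ra=\la v,(\pi_-[x^*,y])w\ra,\\
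\la\Gamma x\otimes v,\tau\Gamma y\otimes w\ra&=B_{\gamma-2\rho}(x,y)\la v,w\ra.
\end{align*}
The last line is Lemma~\ref{lemm::connection}(b); both sides vanish if $\gamma\neq\gamma'$. The other lines follow from \eqref{eq::reproducing}. The first uses $x,y\in\mm$, the second $y\in\mm$, and the third $x\in\mm$. If one of these vectors lies in $\nn_\beta$ instead, then its partner $v$ or $w$ is a multiple of $v_\Lambda$, and both sides of the line vanish.

Subtracting the four terms from \eqref{eq::commute} leaves
\[
\la v,(\pi_0[x^*,y])w\ra-B_{\gamma-2\rho}(x,y)\la v,w\ra=\bigl(B_{\mu+\gamma}-B_{\gamma-2\rho}\bigr)(x,y)\la v,w\ra=B_{\mu+2\rho}(x,y)\la v,w\ra.\qedhere
\]
\end{proof}

The first consequence carries positivity down to the weight $\mu$.

\begin{proposition}\label{prop::degree_one}
In addition to \eqref{eq::Kahler}, assume the following:
\begin{enumerate}
\item[(a)] $B_\xi\geq0$ on $\nn_\beta$;
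\item[(b)] $B_{\mu+2\rho}\geq0$ on $\mm\oplus\nn_\beta$;
\item[(c)] the Shapovalov form is positive definite on $L(\Lambda)^{\nu}$ for all $\nu>\mu$.
\end{enumerate}
Then the Shapovalov form is positive definite on $L(\Lambda)^\mu$.
\end{proposition}
\begin{proof}
Write $L=L(\Lambda)$. The map $\partial\colon(\nn\otimes L)^\mu\to L^\mu$ is onto, and $\la\cdot,\cdot\ra_\xi$ is positive semidefinite on its domain. The domain is therefore the sum of $\ker\partial$ and its orthogonal space. Given $v\in L^\mu$, we can thus choose $\varphi$ with $\partial\varphi=v$ and $\la\ker\partial,\varphi\ra_\xi=0$.

Let $y\otimes z\otimes w\in\mm\otimes\mm\otimes L$ be a product of weight vectors of total weight $\mu$. By \eqref{eq::reproducing}, \eqref{eq::Leibniz} and Lemma~\ref{lemm::connection}(a),
\[
\la y\otimes z\otimes w,(1-\tau)\nabla\varphi\ra=\bigl\la[y,z]\otimes w-y\otimes zw+(-1)^{p(y)p(z)}z\otimes yw,\ \varphi\bigr\ra_\xi.
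\]
The first argument on the right lies in $\ker\partial$, so the pairing is zero. By (c), the form on $(\mm\otimes\mm\otimes L)^\mu$ is positive definite. Hence $\tau\nabla\varphi=\nabla\varphi$, and Theorem~\ref{thm::Bochner} gives
\[
\la v,v\ra=\|\nabla\varphi\|^2+\la\varphi,\varphi\ra_{\mu+2\rho}\geq0.
\]
The form on $L^\mu$ is non-degenerate, so it is positive definite.
\end{proof}

The second consequence concerns the root space $\nn_\beta$ itself.

\begin{proposition}\label{prop::degree_two}
In addition to \eqref{eq::Kahler}, assume that $\hgt\beta\geq2$ and that $B_{2\rho-\beta}\geq0$ on $\mm$. Then $B_\xi\geq0$ on $\nn_\beta$.
\end{proposition}
\begin{proof}
Let $b(y\otimes z)\coloneqq[y,z]$. The map $b\colon(\mm\otimes\mm)^{-\beta}\to\nn_\beta$ is onto. Given $x\in\nn_\beta$, choose $\psi$ orthogonal to its kernel with $b(\psi)=2x$. Since $b(1+\tau)=0$, we have $\tau\psi=-\psi$. Multiplication in the enveloping superalgebra therefore sends $\psi$ to $x$.

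We apply Theorem~\ref{thm::Bochner} to $M=M(\xi)$. By \eqref{eq::B_is_norm}, the map $\iota\colon\mm\to M$, $z\mapsto zv_\xi$, is isometric. Put $\varphi\coloneqq(1\otimes\iota)\psi$, so that $\partial\varphi=xv_\xi$. Since $\nabla(zv_\xi)=(1\otimes\iota)\Gamma z+z\otimes v_\xi$ for $z\in\mm$, we obtain
\[
\nabla\varphi=(1\otimes1\otimes\iota)\chi-\psi\otimes v_\xi,\qquad\chi\coloneqq\nabla\psi=(\Gamma\otimes1)\psi+\tau_{12}(1\otimes\Gamma)\psi.
\]
It follows that $\la\nabla\varphi,\tau\nabla\varphi\ra=\la\chi,\tau_{12}\chi\ra-\|\psi\|^2$. Moreover, $\mu+2\rho=\xi+(2\rho-\beta)$ and $\la\varphi,\varphi\ra_\xi=\|\psi\|^2$. The theorem thus becomes
\begin{equation}\label{eq::second_Bochner}
B_\xi(x,x)=\la\chi,\tau_{12}\chi\ra+(B_{2\rho-\beta}\otimes B_\xi)(\psi,\psi).
\end{equation}
It remains to show that the first term is non-negative.

The flip commutes with the action of $\nn^+$, so $\tau_{23}\chi=-\chi$. Let $\Alt$ be the orthogonal projection of $\mm^{\otimes3}$ onto the sign component for the symmetric group $S_3$. We claim that $\Alt\chi=0$. The tensor $(1\otimes\Gamma)\psi$ is a cyclic permutation of $(\Gamma\otimes1)\tau\psi=-(\Gamma\otimes1)\psi$. Hence
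\[
\Alt\chi=2\Alt(\Gamma\otimes1)\psi=\Alt\bigl((1-\tau)\Gamma\otimes1\bigr)\psi.
\]
For an alternating tensor $\theta$ of weight $-\beta$, Lemma~\ref{lemm::connection}(a) now gives $\la\theta,\chi\ra=\la(b\otimes1)\theta,\psi\ra$. This is zero, because $(b\otimes1)\theta\in\ker b$ by the Jacobi identity. The claim follows.

So $\chi$ has no trivial component and no sign component. It lies in the isotypic component of the two-dimensional representation of $S_3$, on which $\tau_{12}+\tau_{13}+\tau_{23}=0$. Conjugation by $\tau_{23}$ shows that $\la\chi,\tau_{13}\chi\ra=\la\chi,\tau_{12}\chi\ra$. Therefore $\la\chi,\tau_{12}\chi\ra=\frac12\|\chi\|^2\geq0$.
\end{proof}

\section{Classification for weak Borcherds type}\label{sec::general}
\subsection{Statement of the classification}

\begin{definition}
A Cartan datum is of \emph{weak Borcherds type} if it is regular and if $a_{ij}>0$ with $i\neq j$ occurs only when both $i$ and $j$ are isotropic. For each such entry we draw an \emph{arrow} $i\to j$.
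\end{definition}

Every regular datum whose indices are all isotropic is of this type, whatever the signs of its entries. We call an index $i$ \emph{compact} if it is even and $a_{ii}>0$, and we then normalize its row by $a_{ii}=2$. A \emph{sink} is an index that is not compact and at which no arrow starts. For an arrow $i\to j$, put
\[
\gamma_{ij}\coloneqq\alpha_i+\alpha_j,\qquad H_{ij}\coloneqq\frac{h_i}{a_{ij}}+\frac{h_j}{a_{ji}},\qquad\kappa_{ij}\coloneqq-\frac{a_{ij}}{a_{ji}}.
\]
Then $\alpha_i(H_{ij})=\alpha_j(H_{ij})=1$ and
\begin{equation}\label{eq::recursion}
h_i=a_{ij}H_{ij}+\kappa_{ij}h_j.
\end{equation}

\begin{theorem}\label{thm::main}
Let $(A,p)$ be an indecomposable Cartan datum of weak Borcherds type. Then $\fg$ has a nontrivial unitarizable highest weight supermodule if and only if the following conditions hold:
\begin{enumerate}
\item[(U1)] $a_{ii}\leq0$ for every odd $i$, and the row of every compact index is integral.
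\item[(U2)] If $i\to j$, then $a_{ji}<0$. For each $l\neq i,j$ with $(a_{il},a_{jl})\neq(0,0)$, the number $\alpha_l(H_{ij})$ is a negative integer. If it equals $-1$, then $a_{ij}a_{jl}a_{li}=a_{il}a_{lj}a_{ji}$.
\item[(U3)] The product of the $\kappa_{ij}$ along every oriented cycle of arrows is less than $1$.
\end{enumerate}
In this case, the unitarizable highest weight supermodules are precisely the $L(\Lambda)$ with $\Lambda\in\hh_\RR^*$ such that:
\begin{enumerate}
\item[(P1)] $\Lambda(h_i)\in\ZZ_+$ for every compact $i$;
\item[(P2)] $\Lambda(h_i)\geq0$ for every sink $i$;
\item[(P3)] for every arrow $i\to j$, either $\Lambda(H_{ij})$ is a positive integer, or $\Lambda(h_i)=\Lambda(h_j)=0$.
\end{enumerate}
\end{theorem}

We denote the set of real weights satisfying (P1)--(P3) by $\PP$.

\subsection{Proof of the classification}
We first interpret (U2) and (P3) as integrability conditions and prove necessity. We then treat the weight spaces that are controlled by subalgebras of rank one or two. The criteria of Section~\ref{sec::Bochner} handle all other weight spaces.

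Let $i\to j$ be an arrow with $a_{ji}<0$. Put $F\coloneqq(-a_{ij}a_{ji})^{-1/2}[f_j,f_i]$ and $E\coloneqq F^*$. By \eqref{eq::level_two}, $(E,H_{ij},F)$ is an $\fsl(2)$-triple with root $\gamma_{ij}$. We call it the \emph{triple of the arrow}. After the odd reflection at $j$, it belongs to the even simple root $\alpha_i'=\gamma_{ij}$. We claim that the conditions on $l$ in (U2) are equivalent to
\begin{equation}\label{eq::U2_reflected}
\alpha_l'(H_{ij})\in-\ZZ_+,\qquad\alpha_l'(H_{ij})=0\ \Longrightarrow\ \gamma_{ij}(h_l')=0\qquad(l\neq i).
\end{equation}
Indeed, $\alpha'_j(H_{ij})=-1$. If $l\neq i,j$ and $a_{jl}=0$, then $\alpha_l'(H_{ij})=\alpha_l(H_{ij})=a_{il}/a_{ij}$, and the equivalence follows from regularity. If $a_{jl}\neq0$, then $\alpha_l'(H_{ij})=\alpha_l(H_{ij})+1$. When this number is zero, \eqref{eq::level_two} gives
\[
-a_{ij}\gamma_{ij}(h_l')=a_{ij}\bigl(a_{jl}(a_{li}+a_{lj})+a_{lj}a_{ji}\bigr)=a_{ij}a_{jl}a_{li}-a_{il}a_{lj}a_{ji}.
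\]
This proves the claim.

\begin{lemma}\label{lemm::arrow}
Let $i\to j$ be an arrow with $a_{ji}<0$.
\begin{enumerate}
\item[(a)] If the arrow satisfies \textup{(U2)} and $\Lambda$ satisfies \textup{(P3)} for it, then $L(\Lambda)$ is integrable for its triple.
\item[(b)] Suppose that $L(\Lambda)$ is integrable for the triple. If a nonzero vector $v$ of weight $\nu$ is killed by $e_i$ and $e_j$, then $\nu$ satisfies \textup{(P3)} for this arrow.
\end{enumerate}
\end{lemma}
\begin{proof}
By (P3), the highest weight of $L(\Lambda)$ after the odd reflection at $j$ takes a value in $\ZZ_+$ on $H_{ij}$. So (a) follows from \eqref{eq::U2_reflected} and Lemma~\ref{lemm::Serre}.

In (b), we have $Ev=0$, so $\nu(H_{ij})\in\ZZ_+$. If $\nu(h_j)\neq0$, then $f_jv\neq0$. This vector is killed by $E$, since $[E,f_j]\in\CC e_i$. Hence $\nu(H_{ij})-1\geq0$. If $\nu(h_j)=\nu(H_{ij})=0$, then $\nu(h_i)=0$ by \eqref{eq::recursion}.
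\end{proof}

\begin{lemma}\label{lemm::necessity}
Let the datum be as in Theorem~\ref{thm::main}, and let $L=L(\Lambda)$ be nontrivial and unitarizable. Then \textup{(U1)--(U3)} hold and $\Lambda\in\PP$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemm::faithful}, Lemma~\ref{lemm::rank_one} applies to every nonzero root vector. Applied to the $f_i$, it gives (P1) and (P2). If $i$ is compact, then $h_i$ has integral eigenvalues on $L$. Every $f_l$ acts nontrivially, so the row of $i$ is integral.

Let $i$ be odd with $a_{ii}\neq0$, and put $x=\frac12[f_i,f_i]$. By \eqref{eq::level_two}, the root $2\alpha_i$ takes the value $-2a_{ii}^2$ on $[x^*,x]$. Hence $-a_{ii}h_i\geq0$ on $L$. Since $h_i\geq0$ on $L$ and $h_i$ acts nontrivially, we get $a_{ii}<0$. This proves (U1).

Let $i\to j$, and put $x=[f_j,f_i]$. Then $\gamma_{ij}([x^*,x])=-2a_{ij}a_{ji}$. If $a_{ji}>0$, it follows that $-(a_{ji}h_i+a_{ij}h_j)\geq0$ on $L$, contrary to Lemma~\ref{lemm::rank_one}(a). Thus $a_{ji}<0$, and $L$ is integrable for the triple of the arrow. Lemma~\ref{lemm::arrow}(b) gives (P3).

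For $l\neq i$, the element $f_l'$ acts by a nonzero operator that commutes with $E$. Decompose $L$ into finite-dimensional simple modules for the triple. The nonzero blocks of $f_l'$ are then highest weight vectors of weight $-\alpha_l'(H_{ij})$ in finite-dimensional modules. So this weight lies in $\ZZ_+$. If it is zero, then $[F,f_l']$ acts trivially, and hence $[F,f_l']=0$. Applying $\ad e_l'$ gives $\gamma_{ij}(h_l')=0$. This proves \eqref{eq::U2_reflected}, and hence (U2).

Finally, let $J$ be an oriented cycle with product $\kappa\geq1$. Let $\nu$ be the highest weight of a $\fg_J$-constituent of $L$. For every arrow of the cycle, $\nu(h_i)\geq0$ and $\nu(H_{ij})\geq0$. Going once around the cycle with \eqref{eq::recursion} expresses $(1-\kappa)\nu(h_i)$ as a combination of all the $\nu(H_{kl})$ on the cycle, with positive coefficients. These numbers therefore vanish. By Lemma~\ref{lemm::arrow}(b), $\nu(h_i)=0$ for all $i\in J$. So every $\fg_J$-constituent is one-dimensional, and $f_i$ acts trivially for $i\in J$. This contradiction proves (U3).
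\end{proof}

For the rest of the proof, let the datum be of weak Borcherds type and satisfy (U1)--(U3). It need not be indecomposable. We have to show that $L(\Lambda)$ is unitarizable for all $\Lambda\in\PP$.

At most one arrow starts at each index. Indeed, suppose that $i\to j$ and $i\to l$ with $j\neq l$. Then $\alpha_l(H_{ij})<0$ forces $a_{jl}>0$, and by symmetry $a_{lj}>0$, contrary to (U2). We can therefore define
\[
H_i\coloneqq H_{ij}\quad\text{if }i\to j,\qquad H_i\coloneqq h_i\quad\text{if $i$ is compact or a sink}.
\]
The arrows starting from an index lead to a sink or into a cycle. Iterating \eqref{eq::recursion} and using (U3), we obtain
\begin{equation}\label{eq::cone}
h_i\in\RR_{>0}H_i+\sum_{l\neq i}\RR_{\geq0}H_l\qquad(i\in I).
\end{equation}
In particular, the $H_i$ are linearly independent. Put
\[
C\coloneqq\{\xi\in\hh_\RR^*:\xi(H_i)\geq0\text{ for all }i\},
\]
and let $C^\circ$ be its interior. The set $\PP$ lies in $C$ and contains every weight whose values on all $H_i$ are positive integers. Hence $\RR_{>0}\PP$ is dense in $C$. For $\Lambda\in\PP$, Lemmas~\ref{lemm::Serre} and~\ref{lemm::arrow}(a) show that $L(\Lambda)$ is integrable for the triples of all compact indices and all arrows.

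\begin{lemma}\label{lemm::weights_positive}
Let $\Lambda\in\PP$. If $i$ is not compact, then $\nu(h_i)\geq0$ for every weight $\nu$ of $L(\Lambda)$.
\end{lemma}
\begin{proof}
For a sink this holds because its whole row is non-positive. For an arrow $i\to j$, the reflection $r_{ij}\nu\coloneqq\nu-\nu(H_{ij})\gamma_{ij}$ permutes the weights, and
\begin{equation}\label{eq::reflection}
\nu(h_i)=\kappa_{ij}\,(r_{ij}\nu)(h_j).
\end{equation}
So the assertion for $j$ implies the assertion for $i$. It remains to treat the indices on a cycle $J$.

By (U3), we may rescale the rows in $J$ by positive numbers so that $\kappa_{ij}<1$ for every arrow of the cycle. Suppose that some weight is negative on some $h_i$ with $i\in J$. Choose such a weight $\nu$ with $\hgt(\Lambda-\nu)$ minimal. Then choose $i\in J$ with $\nu(h_i)$ minimal, and let $i\to j$. We have
\[
a_{ij}\nu(H_{ij})=\nu(h_i)-\kappa_{ij}\nu(h_j)\leq(1-\kappa_{ij})\nu(h_i)<0.
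\]
Hence $r_{ij}\nu>\nu$. But $(r_{ij}\nu)(h_j)<0$ by \eqref{eq::reflection}, which contradicts the choice of $\nu$.
\end{proof}

\begin{lemma}\label{lemm::local}
Let $\Lambda\in\PP$ and $\mu\in\Lambda-Q_+$. Suppose that the Shapovalov form is positive definite on $L(\Lambda)^\nu$ for all $\nu>\mu$. If $\mu\notin\PP$, then it is positive definite on $L(\Lambda)^\mu$.
\end{lemma}
\begin{proof}
Write $L=L(\Lambda)$. The weight $\mu$ satisfies (P2), because the rows of sinks are non-positive. So it violates (P1) for a compact index $i$, or (P3) for an arrow $i\to j$. Put $J=\{i\}$ or $J=\{i,j\}$, respectively, and $\fs=\fg_J$. Let $S^\nu\subseteq L^\nu$ be the common kernel of the $e_l$ with $l\in J$. It is the orthogonal space of $\sum_{l\in J}f_lL^{\nu+\alpha_l}$.

By integrability and Lemma~\ref{lemm::arrow}(b), any $\nu$ with $S^\nu\neq0$ satisfies the condition that $\mu$ violates. Hence $S^\mu=0$, and non-degeneracy gives $L^\mu=\sum_{l\in J}f_lL^{\mu+\alpha_l}$. For $\nu>\mu$, positivity gives $L^\nu=S^\nu\oplus\sum_{l\in J}f_lL^{\nu+\alpha_l}$. Choose orthonormal bases of the spaces $S^\nu$ with $\nu>\mu$. Their elements generate mutually orthogonal highest weight $\fs$-modules, whose sum contains $L^\mu$. It suffices to show that the form is positive semidefinite on each of them. For compact $i$, this follows from $\nu(h_i)\in\ZZ_+$.

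For an arrow, rescale the rows so that $a_{ij}=1$ and $a_{ji}=-1$. Let $v\in S^\nu$ be a unit vector, and put $s\coloneqq\nu(h_j)$ and $k\coloneqq\nu(H_{ij})$. Then $s\geq0$ by Lemma~\ref{lemm::weights_positive}. If $k=0$, then $\nu(h_i)=\nu(h_j)=0$, and the form vanishes on all lower weight spaces of the $\fs$-module generated by $v$. Let $k\geq1$. The Gram matrix of $f_if_jv$ and $f_jf_iv$ is
\[
\begin{pmatrix}s(s+k-1)&-s(s+k)\\-s(s+k)&(s+k)(s+1)\end{pmatrix},
\]
and their sum $Fv$ has squared norm $k$. Let $w$ be the component of $f_if_jv$ orthogonal to $Fv$. The vectors $v$, $f_jv$, $f_iv$, $w$ are killed by $E$ and have distinct weights. Their $H_{ij}$-weights are $k$, $k-1$, $k-1$, $k-2$, and their squared norms are
\[
1,\qquad s,\qquad s+k,\qquad s(s+k)(k-1)/k.
\]
By the PBW theorem, the four mutually orthogonal $\fsl(2)$-modules that they generate span the $\fs$-module. Each generator has either norm zero, or positive norm and $H_{ij}$-weight in $\ZZ_+$. The form is therefore positive semidefinite.
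\end{proof}

\begin{lemma}\label{lemm::sufficiency}
For all $\Lambda\in\PP$ and $\beta\in Q_+$, the Shapovalov form is positive definite on $L(\Lambda)^{\Lambda-\beta}$.
\end{lemma}
\begin{proof}
We use induction on $\hgt\beta$, simultaneously for all data and all $\Lambda\in\PP$. By \eqref{eq::cone}, $\Lambda(h_i)\geq0$ for all $i$. This settles the case $\hgt\beta\leq1$. It also shows that (P1)--(P3) persist when the datum is restricted to a subset of $I$, as do (U1)--(U3). We may therefore assume that $\hgt\beta\geq2$ and that every simple root occurs in $\beta$. Define $\mm$ as in \eqref{eq::Kahler}.

\emph{Step 1. On $\mm$, we have $B_\xi\geq0$ for $\xi\in C$ and $B_\xi>0$ for $\xi\in C^\circ$.}
For $\xi\in\PP$, the first assertion follows from \eqref{eq::B_is_norm} and the induction hypothesis. It extends to $C$ by density.

Suppose that $0\neq x\in\mm$ is a root vector with $B_\xi(x,x)=0$ for some $\xi\in C^\circ$. The linear function $\eta\mapsto B_\eta(x,x)$ is non-negative on $C$ and vanishes at an interior point, so it is zero. By the induction hypothesis, $xv_\Lambda=0$ in $L(\Lambda)$ for every $\Lambda\in\PP$. Choose a nonzero root vector $x\in\nn$ of minimal height with this last property. It is not a multiple of any $f_i$, since $h_i$ does not vanish on $\PP$. The elements $[e_i,x]$ have the same property, so they vanish. This contradicts \eqref{eq::no_singular}.

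\emph{Step 2. Put $\eta\coloneqq2\rho-\beta$. Then $\eta(h_i)\geq0$ for every sink $i$. Moreover, if $\Lambda\in\PP$ and $\Lambda-\beta\in\PP$, then $\Lambda+\eta\in\PP$.}
For a sink $i$, we have $\eta(h_i)=-(\beta-\alpha_i)(h_i)\geq0$, because $\beta-\alpha_i\in Q_+$. This gives (P2) for $\Lambda+\eta$. Conditions (P1) and (P3) pass from $\Lambda-\beta$ to $\Lambda-\beta+2\rho$, since $2\rho(h_i)$ equals $2$ for compact $i$ and $0$ for isotropic $i$.

\emph{Step 3. The case $\eta\in C$.}
By Step~1 and Proposition~\ref{prop::degree_two}, $B_\xi\geq0$ on $\nn_\beta$ for all $\xi\in C^\circ$, and hence for all $\xi\in C$. Let $\Lambda\in\PP$. If $\Lambda-\beta\notin\PP$, then Lemma~\ref{lemm::local} applies. Otherwise $\Lambda-\beta+2\rho\in C$ by Step~2, and Proposition~\ref{prop::degree_one} applies with any $\xi\in C^\circ$.

\emph{Step 4. The case $\eta\notin C$.}
Choose $i$ with $\eta(H_i)<0$. By Step~2, $i$ is not a sink, so $\eta(H_i)$ is a negative integer.

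We first find a weight $\xi\in\PP\cap C^\circ$ with $\xi-\beta\notin\PP$. Let $\xi(H_i)=1$, and let the other values $\xi(H_l)$ be positive integers. If $i$ is compact, then $(\xi-\beta)(h_i)=\eta(h_i)-1<0$. If $i\to j$, then $(\xi-\beta)(H_i)=1+\eta(H_i)\leq0$. By \eqref{eq::cone}, we can take $\xi(H_j)$ so large that $(\xi-\beta)(h_j)\neq0$. In both cases $\xi-\beta\notin\PP$. Lemma~\ref{lemm::local} and \eqref{eq::B_is_norm} now give $B_\xi\geq0$ on $\nn_\beta$. So $\xi$ satisfies \eqref{eq::Kahler} and hypothesis (a) of Proposition~\ref{prop::degree_one}.

Keeping $\beta$ and $\xi$ fixed, we prove the assertion by a second induction, on $\Lambda(H_i)\in\ZZ_+$. If $\Lambda-\beta\notin\PP$, then Lemma~\ref{lemm::local} applies. Otherwise $\Lambda'\coloneqq\Lambda+\eta$ lies in $\PP$, and $0\leq\Lambda'(H_i)<\Lambda(H_i)$. In particular, this alternative cannot occur when $\Lambda(H_i)=0$. By the second induction hypothesis, the form on $L(\Lambda')^{\Lambda'-\beta}$ is positive definite. Hence $B_{\Lambda'}\geq0$ on $\nn_\beta$ by \eqref{eq::B_is_norm}, and on $\mm$ by Step~1. Since $\Lambda'=(\Lambda-\beta)+2\rho$, this is hypothesis (b) of Proposition~\ref{prop::degree_one}. That proposition completes the induction.
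\end{proof}

The one-dimensional supermodules $L(\Lambda)$ with $\Lambda$ real are unitarizable, and their highest weights lie in $\PP$. Theorem~\ref{thm::main} therefore follows from Lemmas~\ref{lemm::necessity} and~\ref{lemm::sufficiency}.

\subsection{Examples}
If there are no arrows, we obtain the classification for Borcherds superalgebras with their standard anti-involution, without any symmetrizability assumption.

\begin{corollary}
Let the datum be regular and indecomposable, with $a_{ij}\leq0$ for $i\neq j$ and with integral compact rows. If $a_{ii}>0$ for some odd $i$, there is no nontrivial unitarizable highest weight supermodule. Otherwise, for $\Lambda\in\hh_\RR^*$, the supermodule $L(\Lambda)$ is unitarizable if and only if $\Lambda(h_i)\geq0$ for all $i$ and $\Lambda(h_i)\in\ZZ$ for all compact $i$.
\end{corollary}

\begin{example}\label{ex::su}
Arrows already occur in finite dimensions. Let $p,q\geq1$ and $n\geq p+q-1$. Consider $\mathfrak{su}(p,q\vert n)$ with the simple system given by the word
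\[
(\epsilon_1,\delta_1,\epsilon_2,\delta_2,\ldots,\epsilon_p,\ \delta_p,\delta_{p+1},\ldots,\delta_{n-q+1},\ \epsilon_{p+1},\delta_{n-q+2},\ldots,\delta_n,\epsilon_{p+q}).
\]
This datum is of weak Borcherds type. The two ends of the diagram are sinks, and a chain of arrows leads to each of them. The two chains correspond to the two blocks of odd roots in \cite{Sch}, and (P3) produces the isolated points of the unitary set.
\end{example}

\section{Kac--Moody classification}\label{sec::KM}
\subsection{Statement of the classification}
Following \cite{HS,Hoyt}, a complex matrix with a parity function is a \emph{generalized Cartan matrix} if its zero pattern is symmetric and, after rescaling the rows, each index $i$ is either isotropic or satisfies $a_{ii}=2$ and $a_{ij}\in-2^{p(i)}\ZZ_+$ for $j\neq i$. Here $p(i)\in\{0,1\}$. A \emph{Kac--Moody superalgebra} is a contragredient Lie superalgebra whose matrix is a generalized Cartan matrix and remains one under all sequences of odd reflections. These are the regular Kac--Moody superalgebras of \cite{HS,Hoyt}.

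Highest weight supermodules are taken with respect to the defining simple system. Odd reflections do not change the class of simple ones. We use the following classification.

\begin{theorem}[\cite{Hoyt,HS,vdL}]\label{thm::Hoyt}
Let $\fg$ be an infinite-dimensional indecomposable Kac--Moody superalgebra with an isotropic simple root. Up to odd reflections, renumbering and rescaling of rows, one of the following holds:
\begin{enumerate}
\item[(a)] $\fg$ is a symmetrizable affine superalgebra or $\mathfrak q(n)^{(2)}$. The quotient of $[\fg,\fg]$ by its center is then a twisted or untwisted loop superalgebra.
\item[(b)] $\fg=S(1,2;b)$ with $b\in\CC\setminus\ZZ$. Here $I=\{0,1,2\}$, only the index $0$ is even, and the rows are
\[
(2,-1,-1),\qquad(b-1,0,-b),\qquad(-b-1,b,0).
\]
We denote this matrix by $S_b$.
\item[(c)] $\fg=Q^{\pm}(m,n,t)$, where $m,n,t\leq-1$ are integers that are not all equal to $-1$. All three indices are odd, and the matrix has the shape $Q_x$ in \eqref{eq::Q}, where $x\in(\CC^\times)^3$ solves
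\begin{equation}\label{eq::Q_equations}
x_i+x_{i+1}^{-1}=N_i,\qquad(N_1,N_2,N_3)=(1-m,1-n,1-t).
\end{equation}
\end{enumerate}
\end{theorem}

The system \eqref{eq::Q_equations} has exactly two solutions, one with all $x_i>1$ and one with all $0<x_i<1$. To see this, note that $x_1$ must be a fixed point of the composite of the three M\"obius maps $z\mapsto N_i-z^{-1}$. These maps send $[1,\infty]$ into bounded subintervals of itself, and their inverses send $[0,1]$ into itself. So the composite is not the identity, and it has a fixed point in each interval. For these two solutions, $x_i=1$ would force all $N_i=2$, which is excluded.

\begin{theorem}\label{thm::KM}
Let $\fg$ be an infinite-dimensional indecomposable Kac--Moody superalgebra with $\fg_{\bar1}\neq0$, and let $\omega$ be a consistent anti-involution. Nontrivial unitarizable highest weight supermodules exist if and only if, after odd reflections, renumbering and positive rescaling of rows, the real Cartan matrix of $(\fg,\omega)$ is one of the following.
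\begin{enumerate}
\item[(a)] The matrix $S_b$ with $0<b<1$. Then $L(\Lambda)$ is unitarizable if and only if $\Lambda$ is real and
\[
\bigl(\Lambda(h_0),\Lambda(h_1),\Lambda(h_2)\bigr)=(k_0,\ s,\ s+bk_1),
\]
where $k_0,k_1\in\ZZ_+$ and $s\geq0$, with $s=0$ if $k_1=0$.
\item[(b)] The matrix $Q_x$ of \eqref{eq::Q}, with all $x_i>1$. Then $L(\Lambda)$ is unitarizable if and only if $\Lambda$ is real and the three numbers
\[
k_i\coloneqq\Lambda(h_i)-x_{i+1}^{-1}\Lambda(h_{i+1})
\]
are either all zero or all positive integers.
\end{enumerate}
Every $S(1,2;b)$ with $b\in\RR\setminus\ZZ$, and every $Q^{\pm}(m,n,t)$, has such an anti-involution.
\end{theorem}

\subsection{Proof of the classification}
Existence will follow from Theorem~\ref{thm::main}. To exclude the remaining cases, we restrict to even Kac--Moody subalgebras. In the next two lemmas, $L$ is a nontrivial unitarizable highest weight supermodule over $\fg$.

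Let $y_s\in\nn_{\beta_s}$ be finitely many even root vectors with linearly independent roots. Assume that $[y_s^*,y_t]=0$ for $s\neq t$, and that $d_s\coloneqq\beta_s([y_s^*,y_s])\neq0$. Put $\beta_s^\vee\coloneqq2[y_s^*,y_s]/d_s$. We call $(y_s)$ a \emph{Chevalley system} if $G=(\beta_t(\beta_s^\vee))_{s,t}$ is an indecomposable generalized Cartan matrix in the ordinary sense.

\begin{lemma}\label{lemm::compactness}
If the matrix $G$ of a Chevalley system is not of finite type, then $d_s>0$ for all $s$.
\end{lemma}
\begin{proof}
Let $J\coloneqq\{j:d_j>0\}$, and let $W_J$ be the group generated by the corresponding reflections $r_j$. By Lemma~\ref{lemm::rank_one}(b), it permutes the weights of $L$. Let $s,t\notin J$. By Lemma~\ref{lemm::rank_one}(c), $\beta_t^\vee$ is non-positive on all weights, and the weights contain a ray $\nu-\ZZ_+\beta_s$. Applying $w\in W_J$ to this ray gives
\begin{equation}\label{eq::acute}
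(w\beta_s)(\beta_t^\vee)\geq0\qquad(w\in W_J,\ s,t\notin J).
\end{equation}

Suppose that two distinct indices $s,t$ lie outside $J$, and choose them at minimal distance in the diagram of $G$. They are joined by a shortest path $s,j_1,\ldots,j_k,t$ with interior in $J$. Then $w=r_{j_k}\cdots r_{j_1}$ violates \eqref{eq::acute}.

Suppose now that exactly one index $s$ lies outside $J$. Since $-\beta_s$ is dominant for $J$, we can write $w\beta_s=\beta_s+\sum_{j\in J}n_j(w)\beta_j$ with $n_j(w)\in\ZZ_+$. By \eqref{eq::acute} with $t=s$, we have $n_j(w)\leq2$ for every neighbor $j$ of $s$. Moreover,
\[
n_j(w)+n_j(r_jw)=|G_{js}|+\sum_{l\in J\setminus\{j\}}|G_{jl}|\,n_l(w).
\]
So boundedness of $n_j$ on $W_J$ passes to the neighbors of $j$ in $J$. The orbit $W_J\beta_s$ is therefore finite.

The average of this orbit is a non-negative combination $\sum_tu_t\beta_t$ that vanishes on $\beta_j^\vee$ for $j\in J$. It is positive on $\beta_s^\vee$, by \eqref{eq::acute} and $\beta_s(\beta_s^\vee)=2$. Thus $u\geq0$, $Gu\geq0$ and $Gu\neq0$. By \cite[Theorem~4.3]{Kac}, such a vector exists only in finite type. Hence all indices lie in $J$.
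\end{proof}

\begin{lemma}\label{lemm::translation}
Let $(y_0,y_1)$ be a Chevalley system of type $A_1^{(1)}$, and put $\delta\coloneqq\beta_0+\beta_1$. If $h\geq0$ on $L$, then $\delta(h)\leq0$. If moreover $\delta(h)=0$, then $\beta_1(h)=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemm::compactness}, $L$ is integrable for both triples. Since $y_0$ acts nontrivially, the highest weight $\nu$ of some constituent satisfies $k\coloneqq\nu(\beta_0^\vee+\beta_1^\vee)>0$. For every $N\in\ZZ$,
\[
(r_0r_1)^N\nu=\nu+Nk\beta_1-\bigl(N\nu(\beta_1^\vee)+N^2k\bigr)\delta
\]
is a weight of $L$. Evaluate it on $h$ and let $N\to\pm\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::KM}]
We treat the case without isotropic simple roots first, and then the three cases of Theorem~\ref{thm::Hoyt}. In the necessity arguments, $L$ is a nontrivial unitarizable highest weight supermodule.

\emph{No isotropic simple root.} The normalized matrix is an ordinary generalized Cartan matrix. It is not of finite type, since otherwise $\fg$ would be $\mathfrak{osp}(1\vert2n)$ \cite{Kac78}. Put $y_i=f_i$ for even $i$ and $y_i=\frac12[f_i,f_i]$ for odd $i$. These vectors form a Chevalley system. Its matrix is conjugate to the normalized matrix by a positive diagonal matrix, so it is not of finite type either. For odd $i$, however, \eqref{eq::level_two} gives $d_i=-2a_{ii}^2<0$. This contradicts Lemma~\ref{lemm::compactness}.

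\emph{Loop type.} The superalgebra contains an $\fsl(2)$-triple whose root $\beta$ is even and has multiplicity one. Indeed, one can take a non-isotropic simple root or its double, or the sum of two adjacent isotropic simple roots. Multiplication by a suitable power of the loop variable identifies the root spaces of $\pm\beta+N\delta$, for all $N\in\ZZ$, with those of $\pm\beta$. Here $0\neq\delta\in Q_+$ vanishes on all $h_i$. Choose $N$ such that $\beta_1=\beta+N\delta$ and $\beta_0=\delta-\beta_1$ are both positive. The corresponding root vectors form a Chevalley system of type $A_1^{(1)}$.

By Lemmas~\ref{lemm::rank_one}(a) and~\ref{lemm::translation}, $\beta_1([y^*,y])=0$ for every odd root vector $y\in\nn$. By polarization, $\beta_1$ vanishes on $[\fg_{\bar1},\fg_{\bar1}]\cap\hh$. But the ideal $\fg_{\bar1}+[\fg_{\bar1},\fg_{\bar1}]$ contains all $h_i$ by Lemma~\ref{lemm::faithful}. It therefore contains $\beta_1^\vee$, a contradiction.

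\emph{The case $S(1,2;b)$.} The rows of $S_b$ can be rescaled to real rows only if $b$ is real. Exchanging the two odd indices replaces $b$ by $-b$. By \eqref{eq::level_two}, the odd reflection at the index $1$ replaces $b$ by $1-b$, up to renumbering and rescaling. We may thus assume that $0<b<1$, and that the real Cartan matrix is $S_b$ with its rows multiplied by signs $\varepsilon_0,\varepsilon_1,\varepsilon_2$.

The vectors $y_0=f_0$ and $y_1=[f_1,f_2]$ form a Chevalley system of type $A_1^{(1)}$, with $d_0=2\varepsilon_0$ and $d_1=2b^2\varepsilon_1\varepsilon_2$. Lemma~\ref{lemm::compactness} gives $\varepsilon_0=1$ and $\varepsilon_1=\varepsilon_2$. We have $h_1\geq0$ on $L$ and $(\alpha_0+\alpha_1+\alpha_2)(h_1)=-\varepsilon_1$. So Lemma~\ref{lemm::translation} gives $\varepsilon_1=1$.

Conversely, $S_b$ with $0<b<1$ is of weak Borcherds type. The index $0$ is compact, the index $1$ is a sink, and the only arrow is $2\to1$. We have $H_{21}=(h_2-h_1)/b$ and $\alpha_0(H_{21})=-2$. Hence (U1)--(U3) hold, and Theorem~\ref{thm::main} gives the list in (a).

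\emph{The case $Q^{\pm}(m,n,t)$.} Reversing the cyclic order of the indices and rescaling the rows replaces each $x_i$ by its inverse. We may therefore assume that all $x_i>1$, and that the real Cartan matrix is $Q_x$ with its rows multiplied by signs $\varepsilon_i$. All indices are isotropic, so Theorem~\ref{thm::main} applies to every choice of signs.

If the signs are not all equal, then $\varepsilon_i=1$ and $\varepsilon_{i+1}=-1$ for some $i$. Both $a_{i,i+1}$ and $a_{i+1,i}$ are then positive, and (U2) fails. If all signs are $-1$, the arrows $i\to i-1$ form a cycle with product $x_1x_2x_3>1$, and (U3) fails.

If all signs are $+1$, the arrows $i\to i+1$ form a cycle with product $(x_1x_2x_3)^{-1}<1$. We have
\[
H_{i,i+1}=h_i-x_{i+1}^{-1}h_{i+1},\qquad\alpha_{i+2}(H_{i,i+1})=-(x_i+x_{i+1}^{-1})\in\ZZ_{\leq-2}.
\]
Hence (U1)--(U3) hold, and the only condition on a real weight $\Lambda$ is (P3). If some $k_i$ is zero, then (P3) gives $\Lambda(h_i)=0$. Since
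\[
\Bigl(1-\frac1{x_1x_2x_3}\Bigr)\Lambda(h_i)=k_i+\frac{k_{i+1}}{x_{i+1}}+\frac{k_{i+2}}{x_{i+1}x_{i+2}},
\]
all three numbers $k_i$ then vanish. This gives the list in (b).
\end{proof}

\subsection{Weight supermodules and tensor products}
For the two real forms in Theorem~\ref{thm::KM}, the restriction to highest weight supermodules loses nothing among weight supermodules.

\begin{proposition}
Let the Cartan matrix be as in Theorem~\ref{thm::KM}\textup{(a)} or \textup{(b)}. Every simple unitarizable weight supermodule is one of the supermodules $L(\Lambda)$ listed there. No assumption on the dimensions of its weight spaces is needed.
\end{proposition}
\begin{proof}
In case (a), put $y=[f_1,f_0]$ and $h=2h_1+[y^*,y]=3h_1+(1-b)h_0$. The simple roots take the values $b-1$, $b-1$ and $-2b-1$ on $h$. In case (b), put $h=h_1+h_2+h_3$, so that $\alpha_j(h)=1-x_{j+1}$. In both cases, every simple root is negative on $h$.

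On the other hand, $h$ is a sum of elements $[z^*,z]$ with $z$ odd. It is therefore non-negative on all weights of a unitarizable supermodule. So every weight vector is killed by all sufficiently long products of the $e_i$. Hence there is a nonzero weight vector killed by $\nn^+$, and it generates the supermodule.
\end{proof}

A highest weight supermodule over $Q^{\pm}(m,n,t)$ is \emph{integrable} if it is integrable for the triples of the three even roots $\alpha_i+\alpha_{i+1}$. Since $\det Q_x=1-x_1x_2x_3\neq0$, we take $\hh$ to be spanned by $h_1,h_2,h_3$.

\begin{corollary}
Every integrable simple highest weight supermodule over $Q^{\pm}(m,n,t)$ is unitarizable. Every finite tensor product of such supermodules is a direct sum of integrable simple highest weight supermodules.
\end{corollary}
\begin{proof}
The proof of Lemma~\ref{lemm::arrow}(b) applies to complex weights as well. It shows that an integrable highest weight satisfies (P3), and hence is real and lies in $\PP$. This gives the first assertion. A tensor product of unitarizable highest weight supermodules is unitarizable for the product form. Its weights are bounded above and its weight spaces are finite-dimensional. It is therefore an orthogonal sum of unitarizable highest weight supermodules, and these are simple and integrable.
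\end{proof}

\begin{thebibliography}{GPRZ26}

\bibitem[Bor88]{Bor} R.~Borcherds, \emph{Generalized Kac--Moody algebras}, J. Algebra 115 (1988), 501--512.

\bibitem[ET87]{ET} T.~Eguchi and A.~Taormina, \emph{Unitary representations of the $N=4$ superconformal algebra}, Phys. Lett. B 196 (1987), 75--81.

\bibitem[Fre88]{Fre} D.~S.~Freed, \emph{The geometry of loop groups}, J. Differential Geom. 28 (1988), 223--276.

\bibitem[Gen26]{NS} \emph{Generators and defining relations for nonsymmetrizable Kac--Moody algebras}, preprint, arXiv:2612.20953.

\bibitem[GHS22]{GHS} M.~Gorelik, V.~Hinich and V.~Serganova, \emph{Root groupoid and related Lie superalgebras}, arXiv:2209.06253.

\bibitem[GPRZ26]{GPRZ} M.~D.~Gould, A.~Pulemotov, J.~Rasmussen and Y.~Zhang, \emph{Classification of irreducible unitary modules over $\mathfrak u(p,q\vert n)$}, arXiv:2603.28094.

\bibitem[GV19]{GV} M.~G\"unaydin and D.~Volin, \emph{The complete unitary dual of non-compact Lie superalgebra $\mathfrak{su}(p,q\vert m)$ via the generalised oscillator formalism, and non-compact Young diagrams}, Comm. Math. Phys. 367 (2019).

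\bibitem[Hoy10]{Hoyt} C.~Hoyt, \emph{Regular Kac--Moody superalgebras and integrable highest weight modules}, J. Algebra 324 (2010); arXiv:0810.2650.

\bibitem[HS07]{HS} C.~Hoyt and V.~Serganova, \emph{Classification of finite-growth general Kac--Moody superalgebras}, Comm. Algebra 35 (2007); arXiv:0810.2637.

\bibitem[Jak94a]{Jak1} H.~P.~Jakobsen, \emph{The full set of unitarizable highest weight modules of basic classical Lie superalgebras}, Mem. Amer. Math. Soc. 111 (1994), no.~532.

\bibitem[Jak94b]{Jak2} H.~P.~Jakobsen, \emph{A classification of the unitarizable highest weight modules for affine Lie superalgebras}, J. Funct. Anal. 123 (1994).

\bibitem[Kac78]{Kac78} V.~G.~Kac, \emph{Infinite-dimensional algebras, Dedekind's $\eta$-function, classical M\"obius function and the very strange formula}, Adv. Math. 30 (1978), 85--136.

\bibitem[Kac90]{Kac} V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

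\bibitem[KMP23]{KMP} V.~G.~Kac, P.~M\"oseneder Frajria and P.~Papi, \emph{Unitarity of minimal $W$-algebras and their representations I}, Comm. Math. Phys. 401 (2023).

\bibitem[KP84]{KP} V.~G.~Kac and D.~H.~Peterson, \emph{Unitary structure in representations of infinite-dimensional Lie algebras and a convexity theorem}, Invent. Math. 76 (1984), 1--14.

\bibitem[Sch26]{Sch} S.~Schmidt, \emph{On the full set of unitarizable supermodules over $\mathfrak{sl}(m\vert n)$}, arXiv:2603.21929.

\bibitem[Soe98]{Soe} W.~Soergel, \emph{Character formulas for tilting modules over Kac--Moody algebras}, Represent. Theory 2 (1998), 432--448.

\bibitem[SS87]{SS} A.~Schwimmer and N.~Seiberg, \emph{Comments on the $N=2,3,4$ superconformal algebras in two dimensions}, Phys. Lett. B 184 (1987), 191--196.

\bibitem[SW26]{SW} S.~Schmidt and K.~Wernli, \emph{Dirac operators for infinite-dimensional color Lie algebras}, arXiv:2606.05802.

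\bibitem[Tel95]{Tel} C.~Teleman, \emph{Lie algebra cohomology and the fusion rules}, Comm. Math. Phys. 173 (1995), 265--311.

\bibitem[vdL89]{vdL} J.~W.~van de Leur, \emph{A classification of contragredient Lie superalgebras of finite growth}, Comm. Algebra 17 (1989), 1815--1841.

\bibitem[Yu87]{Yu} M.~Yu, \emph{The unitary representations of the $N=4$ $SU(2)$ extended superconformal algebras}, Nuclear Phys. B 294 (1987).

\end{thebibliography}
\end{document}
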